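# Super-Arrhenius relaxation in a short range $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the plaquette spin glass of Alvarez, Franz and Ritort is a fragile glass, a property so far supported only by simulations. In three dimensions, with Gaussian couplings, the spin autocorrelation stays close to one up to times $\exp(\kappa\beta\sqrt{\ln\beta})$ for every $\kappa^2<288/11$. The integrated relaxation time is at least $\exp[(72/11-o(1))\beta^2]$. In two dimensions we prove upper and lower bounds of the same order in the exponent for both times, so the Arrhenius law reported there fails asymptotically. With bounded couplings of regular density, the model is super-Arrhenius if and only if the dimension is at least three. The main tool is an inequality between the relaxed fraction of spins, the density of rare frozen regions and an entropy. We also show that the entropy is linear in temperature and that static lengths diverge on cooling. Whether the three-dimensional relaxation time diverges at a positive temperature remains open.

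## I. INTRODUCTION

A glass former is called fragile when its activation energy $T\ln\tau$ grows on cooling. A classical explanation attributes this growth to the loss of entropy [1], and mean-field $p$-spin models give that idea a precise form [2]. Much less is known when the interactions have short range.

Alvarez, Franz and Ritort [3] addressed the question with a lattice model in which each plaquette carries a Gaussian four-spin coupling. Their simulations indicated super-Arrhenius relaxation in three dimensions and Arrhenius relaxation in two. The three-dimensional data fitted both a Vogel-Fulcher law and the form $\exp(B/T^2)$. The correlation functions looked like stretched exponentials, the extrapolated entropy vanished at a positive temperature, and no growing length was detected. Later numerical work considered the ferromagnetic version [4] and short range Potts glasses [5].

Rigorous super-Arrhenius laws are known for some systems without frustration. Aldous and Diaconis proved one for the East model [6]. Recently Bartholdi, Hartarsky and Mitrofanov showed that the inverse spectral gap of the triangular plaquette model is at least of order $e^{c\beta^2}$ [7]. The clean square plaquette model is instead Arrhenius on its critical length scale [8]. These models have no disorder and no phase transition. Montanari and Semerjian [9] gave general inequalities between times and lengths, but their lower bound on the time is only linear in the length.

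In disordered magnets, rare regions are known to produce slow tails in the autocorrelation function [10,11]. That argument concerns a vanishing fraction of the spins. It does not bound the time at which the autocorrelation falls to $1/e$, which is the time measured in [3]. We know of no earlier proof that this time is super-Arrhenius in a frustrated short range spin glass.

Our aim is to give such a proof, without assumptions on the phase diagram. We show that rare frozen regions immobilize almost all the spins as soon as their density exceeds a suitable entropy. The mechanism is related to random pinning [12], except that the pinned sites are chosen by the couplings and are therefore correlated with the Gibbs measure. We handle this correlation with an entropy inequality of the kind used to control selection bias in statistics [13].

In section II we define the model and state the results. Section III contains the static estimates. In section IV we derive the entropy inequality and the lower bounds on the relaxation times. Section V gives the upper bounds in two dimensions, and section VI lists what remains open.

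## II. THE MODEL

Ising spins sit on the $N=L^D$ sites of a periodic cubic lattice, with $D\ge2$ and

$$
H=-\sum_\Box J_\Box\,\sigma_\Box,\qquad \sigma_\Box=\prod_{x\in\Box}\sigma_x . \tag{1}
$$

Each spin belongs to $n=2D(D-1)$ plaquettes, and there are $\nu=n/4$ plaquettes per site. Reversing a coordinate hyperplane leaves $H$ unchanged.

The couplings are independent and identically distributed. We call their law *regular* if it has a density that is bounded above by some $\rho$, and bounded below by a positive constant near zero. The standard Gaussian law of [3] and the uniform law on $[-1,1]$ are both regular. All laws below are regular.

We write $\mu$ for the Gibbs measure at $\beta=1/T$, brackets for thermal averages and an overbar for the disorder average. Each spin is updated by the heat-bath rule at the times of a rate-one Poisson clock, and the initial configuration has law $\mu$. Put

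$$
C(t)=\overline{C_J(t)},\qquad C_J(t)=\langle\sigma_0(0)\sigma_0(t)\rangle .
$$

By reversibility, $C_J$ is nonnegative and nonincreasing. We study the two times

$$
\tau=\inf\{t:C(t)\le 1/e\},\qquad \tau_{\rm int}=\int_0^\infty C(t)\,dt\ \ge\ \tau/e .
$$

If $C(t)=\exp[-(t/\tau)^b]$, as in the fits of [3], the first is exactly the fitted time.

Unless stated otherwise, estimates refer to $T\to0$ and are uniform in $L\ge\beta^5$. They therefore hold in the thermodynamic limit. Positive constants $c,c',\dots$ depend only on $D$ and on the coupling law. Define

$$
\kappa_D^2=\frac{2n^2}{n-1},\qquad\text{so that}\qquad \kappa_2^2=\frac{32}{3},\quad \kappa_3^2=\frac{288}{11}.
$$

**Theorem 1.** *Let the couplings be standard Gaussian and $D\ge2$.*

*(a) For $0<\kappa<\kappa_D$,*

$$
C(t)\ge 1-T^{\,1-\kappa^2/\kappa_D^2+o(1)}\qquad\text{for all } t\le \exp\big(\kappa\beta\sqrt{\ln\beta}\big).
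$$

*In particular $\ln\tau\ge(\kappa_D-o(1))\,\beta\sqrt{\ln\beta}$.*

*(b) $\ln\tau_{\rm int}\ge(\kappa_D^2/4-o(1))\,\beta^2$.*

*(c) At any fixed $T>0$, as $t\to\infty$ and uniformly in $L\ge6$,*

$$
C(t)\ge\exp\big[-(1+o(1))\,(T\ln t/\kappa_D)^2\big].
$$

Part (c) excludes a stretched exponential as the asymptotic form of $C(t)$, at every temperature. One might suspect that (a) depends on the couplings being unbounded. From three dimensions on, fragility does not need this.

**Theorem 2.** *For any regular law and $D\ge3$,*

$$
C(t)\ge1-T^{1/2+o(1)}\qquad\text{for all } t\le\exp\big[c\,\beta\,(\ln\beta)^{1-2/D}\big].
$$

In two dimensions both times can also be bounded from above.

**Theorem 3.** *Let $D=2$.*

*(a) For standard Gaussian couplings,*

$$
\sqrt{32/3}-o(1)\le\frac{\ln\tau}{\beta\sqrt{\ln\beta}}\le\sqrt{32}+o(1),\qquad
\frac83-o(1)\le\frac{\ln\tau_{\rm int}}{\beta^2}\le4+o(1).
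$$

*(b) For a regular law of bounded support, $\ln\tau$ and $\ln\tau_{\rm int}$ both lie between $c\beta$ and $c'\beta$.*

For bounded couplings, Theorems 2 and 3 prove the contrast between two and three dimensions seen in [3]. For Gaussian couplings the integrated time is exponentially longer in three dimensions than in two, because $72/11>4$.

## III. THERMODYNAMICS

Our starting point is the argument familiar from two-level systems [14]. A plaquette fluctuates only if its coupling lies within about $T$ of a value fixed by the other couplings. Set $\epsilon=2\rho T\ln2$.

**Lemma 1.** *For each sample let $(\sigma,\sigma')$ be any random pair of configurations with both marginals equal to $\mu$. Then, for every plaquette,*

$$
\overline{\Pr(\sigma_\Box\ne\sigma'_\Box)}\le\epsilon .
$$

*Proof.* We have $\langle\sigma_\Box\rangle=\tanh(\beta J_\Box+g)$, where $g$ does not depend on $J_\Box$. Each of $\sigma_\Box$ and $\sigma'_\Box$ takes the less likely value with probability $(1-|\langle\sigma_\Box\rangle|)/2$. They therefore differ with probability at most $1-|\langle\sigma_\Box\rangle|$. The average of this quantity over $J_\Box$ is at most

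$$
\rho T\int_{-\infty}^{\infty}(1-|\tanh u|)\,du=\epsilon .\qquad\blacksquare
$$

We also need a counting remark. *A configuration is determined by its plaquette variables and by the at most $DL$ spins on the coordinate axes.* To see this, take coordinates in $\{0,\dots,L-1\}$. A site with two nonzero coordinates belongs to a plaquette whose other three sites have a smaller coordinate sum, so one can proceed by induction.

Let $s(T)$ be the disorder-averaged entropy per spin, and let $h(q)=-q\ln q-(1-q)\ln(1-q)$.

**Proposition 1.** *For Gaussian couplings in $D=2,3$ one has $cT\le s(T)\le c'T$.*

*Proof.* By the counting remark, the entropy of $\mu$ is at most $DL\ln2$ plus the sum of the entropies of the variables $\sigma_\Box$. As in Lemma 1, each of these averages to at most

$$
\rho T\int_{-\infty}^\infty h\Big(\frac{1+\tanh u}{2}\Big)du=\frac{\pi^2}{6}\rho T .
$$

This gives the upper bound.

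For the lower bound in $D=2$, flipping spins toggles the plaquette variables at the four corners of any rectangle. The only constraints on these variables are thus that their product along each row and each column equals one. Removing one row and one column of plaquettes changes each energy by at most the sum of their $|J_\Box|$, and leaves the remaining plaquette variables independent. Let $\mu_0$ be the Gibbs measure of the reduced system. The free energies differ by $O(L)$ on average, at every temperature. Since the free energy is concave in $T$, comparing its values at $T/2$ and $T$ gives $s(T)\ge s_0(T/2)-O(\beta/L)$, where $s_0$ is the averaged entropy per spin of $\mu_0$. A plaquette with $|J_\Box|\le T$ contributes a positive constant to the latter, so $s(T)\ge cT$.

In $D=3$, the chain rule bounds the entropy below by the sum over $x$ of the entropy of $\sigma_x$ given all the other spins. Consider the $3\times3\times3$ block centered at $x$ and impose three conditions:

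- the 24 plaquettes on its surface have $J_\Box\ge A$;
- all other plaquettes meeting the block have $|J_\Box|\le1$;
- $|\sum_{\Box\ni x}J_\Box|\le T$.

For fixed $A$ this event has probability at least $cT$. If a surface plaquette equals $-1$, setting the 27 spins to $+1$ lowers the energy by at least $2A-c'$. For a large enough constant $A$, all surface plaquettes therefore equal $+1$ with Gibbs probability at least $1/2$.

In a unit cube, the product of two opposite faces is the product of the eight spins. So when the surface plaquettes equal $+1$, the three faces at $x$ of each unit cube are equal. Adjacent unit cubes share such a face, so all twelve plaquettes at $x$ are equal. The local field on $x$ is then at most $T$ in modulus, and the conditional entropy of $\sigma_x$ is bounded below by a constant. $\blacksquare$

The total entropy thus vanishes only at $T=0$, and the Adam-Gibbs relation $\ln\tau\propto1/(Ts)$ predicts $\ln\tau\propto\beta^2$.

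We turn to lengths. Hyperplane reversals give $\langle\sigma_x\sigma_y\rangle=0$ for $x\ne y$. Without gauge fixing, the usual spin-glass susceptibility is therefore identically one. As in clean plaquette models [15], order must be sought in other quantities. Two natural ones are the overlap correlation of parallel bonds and the cavity overlap [16,9].

**Proposition 2.** *Let $e$ be a unit lattice vector and let $y$ be orthogonal to $e$. Then*

$$
\overline{\langle\sigma_0\sigma_e\sigma_y\sigma_{y+e}\rangle^2}\ge1-2\epsilon|y|_1 .
$$

*Next draw $\sigma$ from $\mu$, and obtain $\sigma'$ by re-equilibrating the cube $|x|_\infty\le r$, where $2r+2<L$, with the outside frozen. Then*

$$
\overline{\langle\sigma_0\sigma'_0\rangle}\ge1-2\epsilon(r+1)^2 .
$$

*Proof.* The four-spin product is a product of $|y|_1$ plaquettes. Apply Lemma 1 to two independent replicas and use a union bound.

For the second claim, take a square of side $r+1$ with one corner at the origin. The product of its corner spins is a product of $(r+1)^2$ plaquettes, and the other three corners are frozen. Lemma 1 applies again. $\blacksquare$

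The bond correlation length is thus at least $c/T$, and the cavity length is at least $c/\sqrt T$.

## IV. EQUILIBRIUM DYNAMICS

Fix a time $t$. By a family of *anchors* with parameters $(R,\phi,\eta)$ we mean events $\mathcal A_x$ for the couplings, one for each site, with the following properties.

1. $\mathcal A_x$ depends only on the plaquettes contained in the cube of radius $R$ around $x$.
2. $\mathcal A_x$ has probability $\phi>0$.
3. For every sample in $\mathcal A_x$, one has $\Pr(\sigma_x(t)\ne\sigma_x(0))\le\eta$.

The next inequality transfers the immobility of the anchors to all the spins.

**Lemma 2.** *If $\epsilon\le1/2$, then*

$$
1-C(t)\le4\eta+4(4R+1)^D\,\frac{\Sigma}{\phi},\qquad \Sigma=\nu\,h(\epsilon)+DL^{1-D}\ln2 . \tag{2}
$$

Note that $\Sigma=O(T\ln\beta)$.

*Proof.* Let $X=\{x:\sigma_x(t)\ne\sigma_x(0)\}$, and let $F=F(J)$ be the set of sites where $\mathcal A_x$ occurs. Write $\mathbb E$ for the joint average over couplings and dynamics. Let $P$ be the resulting law of $X$, with Shannon entropy ${\rm Ent}(X)$. Then

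$$
\mathbb E|X|=\tfrac12N\,[1-C(t)],\qquad \mathbb E|X\cap F|\le N\phi\eta . \tag{3}
$$

The set $X$ has small entropy. By Lemma 1, each plaquette variable of the configuration $\sigma(0)\sigma(t)$ equals $-1$ with probability at most $\epsilon$. The counting remark then gives

$$
{\rm Ent}(X)\le N\Sigma . \tag{4}
$$

On the other hand, a large deterministic set $Y$ is unlikely to avoid $F$. Color the sites greedily with $m=(4R+1)^D$ colors, so that sites of equal color are at sup-distance greater than $2R$. Within one color the events $\mathcal A_x$ are independent. Hölder's inequality over the colors gives

$$
\overline{e^{-|Y\cap F|/m}}\le\big[1-\phi(1-e^{-1})\big]^{|Y|/m}\le e^{-(1-e^{-1})\phi|Y|/m}. \tag{5}
$$

Conditioning on $X=Y$ multiplies the law of the couplings by a density of at most $1/P(Y)$. By Jensen's inequality and (5),

$$
-\frac1m\,\mathbb E\big[\,|Y\cap F|\ \big|\ X=Y\big]\le-\frac{(1-e^{-1})\phi|Y|}{m}-\ln P(Y).
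$$

Averaging over $Y$ with weights $P(Y)$ yields

$$
(1-e^{-1})\,\phi\,\mathbb E|X|\le\mathbb E|X\cap F|+m\,{\rm Ent}(X).
$$

Insert (3) and (4), and use $2/(1-e^{-1})<4$. $\blacksquare$

It remains to construct anchors. We use the standard bottleneck estimate. The configurations just before and just after an update both have law $\mu$. Hence, for any set $\Omega$ of configurations and any set $Q$ of sites,

$$
\Pr\big(\text{some update in }Q\text{ before time }t\text{ starts or ends in }\Omega\big)\le2|Q|\,t\,\mu(\Omega). \tag{6}
$$

Lemma 2 and (6) also hold for the serial sweeps used in [3], with $t$ the number of sweeps. So do Theorem 1(a) and Theorem 2, whose proofs use nothing else about the dynamics.

**Anchors made of strong couplings.** Single out $n-1$ of the $n$ plaquettes at $x$, and call them strong. Let $M$ be the number of plaquettes in the cube of radius 2 around $x$. Let $\mathcal A_x$ be the event that the strong plaquettes have $|J_\Box|\ge A$, while all others in this cube have $|J_\Box|\le b$.

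Let $V(\sigma)$ be the set of strong plaquettes with $J_\Box\sigma_\Box<0$. In each strong plaquette, the corner opposite to $x$ belongs to no other strong plaquette. Flipping this corner for each $\Box\in V(\sigma)$ lowers the energy by at least $2A|V(\sigma)|-2Mb$. For a given set $V$ this map is injective. Summing over $V$,

$$
\mu(|V|\ge n/2)\le2^{n}e^{-\beta(nA-2Mb)} .
$$

A flip of $\sigma_x$ changes $|V|$ into $n-1-|V|$. Since $n$ is even, one of these two numbers is at least $n/2$. By (6) we obtain anchors with

$$
R=2,\qquad \eta=2^{n+1}\,t\,e^{-\beta(nA-2Mb)} . \tag{7}
$$

For Gaussian couplings and $b=1$,

$$
\ln\phi=-(1+o(1))\,(n-1)A^2/2\qquad(A\to\infty). \tag{8}
$$

*Proof of Theorem 1.* For (a), take $b=1$ and $nA=\kappa\sqrt{\ln\beta}+2M+1$. For the stated times, (7) gives $\eta\le2^{n+1}e^{-\beta}$, while (8) gives $\phi=T^{\kappa^2/\kappa_D^2+o(1)}$. Since $\Sigma=T^{1+o(1)}$, the claim follows from (2).

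For (b) and (c), let $t_A=2^{-n-3}e^{\beta(nA-2M)}$, so that $\eta=1/4$ at time $t_A$. On $\mathcal A_0$ we then have $C_J(t_A)\ge1/2$. Since $C_J\ge0$ for every sample,

$$
C(t_A)\ge\phi/2 .
$$

Eliminating $A$ with (8) gives (c). By monotonicity, $\tau_{\rm int}\ge t_A\phi/2$. The choice $A=n\beta/(n-1)$ gives (b). $\blacksquare$

Parts (b) and (c) follow the rare-region reasoning of [10,11], and the way a Gaussian tail produces $\exp(B/T^2)$ is due to Bässler [17]. Part (a) is where Lemma 2 is needed.

**Anchors made of ordered cubes.** With bounded couplings a large barrier has to be collective. Growing barriers in the three-dimensional ferromagnet were discussed in [4]. We need the following quantitative version.

Let $Q$ be a cube with $\ell\ge2$ sites per side, in dimension $D\ge3$. Let $v(\sigma)$ count the plaquettes contained in $Q$ with $\sigma_\Box=-1$.

**Lemma 3.** *Any path of single spin flips between two distinct configurations of $Q$ with $v=0$ visits a configuration with $v\ge\ell^{D-2}/8$.*

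*Proof.* We use an isoperimetric inequality. Suppose that a sign configuration on a $d$-dimensional cube of side $\ell$ has $k$ disagreeing pairs of neighbors. Then

$$
\text{the minority sign occupies at most }\ell k/2\text{ sites}. \tag{9}
$$

Indeed, let $\alpha\le1/2$ be the minority fraction. At most $k$ coordinate lines are nonconstant, and on each the variance of the minority indicator is at most $1/4$. The Efron-Stein inequality [18] gives $\alpha/2\le\alpha(1-\alpha)\le k/(4\ell^{d-1})$, which is (9).

Multiplying the whole path by its first configuration does not change $v$. We may therefore assume that the path starts with all spins equal to $+1$. Suppose that $v<\ell^{D-2}/8$ throughout.

For a direction $i$ and a position $j$, the bond variables $\sigma_y\sigma_{y+e_i}$ with $y_i=j$ form a layer, which is a $(D-1)$-dimensional cube. Two neighboring bonds of a layer disagree exactly when the plaquette they span is negative. If $v_{ij}$ counts these disagreements, then $v_{ij}\le v$ and $\sum_{i,j}v_{ij}=2v$.

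By (9), the minority in each layer has size at most $\ell v_{ij}/2<\ell^{D-1}/16$. A spin flip changes at most one bond per layer. The negative bonds therefore remain the minority in every layer along the whole path, and their total number is at most $\ell v$.

Now apply (9) to the spins. Their minority has size at most $\ell^2v/2<\ell^D/16$, so the negative spins also remain the minority. At the end of the path $v=0$, so no spin is negative. The two endpoints coincide, which is a contradiction. $\blacksquare$

*Proof of Theorem 2.* Fix $a>0$ with $\Pr(J_\Box\ge a)>0$, and let $Q$ be the cube of side $\ell$ with lowest corner $x$. The number $k$ of plaquettes that meet $Q$ without being contained in it is $O(\ell^{D-1})$.

Let $\mathcal A_x$ be the event that these $k$ plaquettes have $|J_\Box|\le a/(2k)$, while those contained in $Q$ have $J_\Box\ge a$. Then $R=\ell$. By regularity, for some $c_1\ge1$,

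$$
\phi\ge e^{-c\ell^D}(c'/k)^k\ge e^{-c_1\ell^D}.
$$

On $\mathcal A_x$, if $v\ge1$, setting all spins of $Q$ to $+1$ lowers the energy by at least $2av-a\ge av$. This map is at most $2^{\ell^D}$ to one, so for every $u>0$,

$$
\mu(v\ge u)\le2^{\ell^D}e^{-\beta au}.
$$

Suppose $\sigma_x(t)\ne\sigma_x(0)$. Then either $v\ge1$ at time $0$ or at time $t$, or the trajectory crosses the barrier of Lemma 3. By (6) we may take

$$
\eta=2^{\ell^D+1}\Big(e^{-\beta a}+\ell^D\,t\,e^{-\beta a\ell^{D-2}/8}\Big).
$$

Choose $\ell=\lfloor(\ln\beta/2c_1)^{1/D}\rfloor$. Then $\phi\ge T^{1/2}$ and $2^{\ell^D}\le\beta$. For $t\le e^{\beta a\ell^{D-2}/16}$, the quantity $\eta$ is exponentially small in $\beta$. Inequality (2) now gives $1-C(t)\le T^{1/2+o(1)}$. $\blacksquare$

## V. THE TWO-DIMENSIONAL SYSTEM

The Gaussian lower bounds in Theorem 3 are cases of Theorem 1. For a bounded law, use (7) with $A=a$ and $b=a/M$, where $\Pr(|J_\Box|\ge a)>0$. Then $\phi$ is a positive constant and $\eta\le32\,t\,e^{-2\beta a}$. By (2), $C(e^{\beta a})\to1$.

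For the upper bounds we reverse segments of a single row. The argument combines an Edwards-Sokal coupling [19] with canonical paths [20].

Consider the row through the origin. Its $i$-th bond belongs to two plaquettes, with couplings $J_i^\pm$. The variables $w_i=|J_i^+|+|J_i^-|$ are independent. Let $-u_i(\sigma)$ be the energy of the two plaquettes, so that $|u_i|\le w_i$.

Given $\sigma$, declare the bonds *cut* independently, with probabilities

$$
q_i=e^{-\beta(w_i+u_i)}\in[e^{-2\beta w_i},1].
$$

In the joint law, a cut bond has weight $e^{\beta u_i}q_i=e^{-\beta w_i}$, which does not depend on the spins. Let $S$ be the set of row sites joined to the origin by uncut bonds. Reversing $S$, which we write $\sigma\mapsto\sigma^S$, preserves the joint law and changes the sign of $\sigma_0$.

If at least one bond is cut, $S$ is an arc delimited by cuts. For each $1\le j\le L$ there are $j$ possible arcs with $j$ sites. Put

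$$
\Gamma_S=|S|\,e^{2\beta W_S}\prod_{i}\big(1-e^{-2\beta w_i}\big),\qquad W_S=\max_i w_i ,
$$

where $i$ runs over the $|S|-1$ interior bonds, and $W_S=0$ if there are none. The case with no cut counts as one further value of $S$, of size $L$. For it we define $\Gamma_S$ using all $L$ bonds, with $e^{4\beta W_S}$ in place of $e^{2\beta W_S}$.

Let $\mathcal L$ be the generator and $\sigma^x$ the configuration with spin $x$ flipped. The Dirichlet form satisfies

$$
\mathcal E(f)=-\langle f\mathcal Lf\rangle\ge\frac14\sum_{x,\sigma}\min\{\mu(\sigma),\mu(\sigma^x)\}\,[f(\sigma^x)-f(\sigma)]^2 . \tag{10}
$$

**Lemma 4.** *For every sample, every function $f$ and every $r\le L$,*

$$
|\langle\sigma_0f\rangle|\le\|f\|_\infty\Pr(|S|>r)+\Big(\mathcal E(f)\sum_{|S|\le r}\Gamma_S\Big)^{1/2}. \tag{11}
$$

*Proof.* Flip the spins of an arc $S$ one at a time from left to right, and let $\sigma^{(k)}$ be the configuration after $k$ flips. We claim that

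$$
\Pr(\sigma,S)\le\frac{\Gamma_S}{|S|}\,\mu(\sigma^{(k)}),\qquad 0\le k\le|S| . \tag{12}
$$

The requirement that the interior bonds be uncut contributes at most the product in $\Gamma_S$. For $0<k<|S|$, only the left cut bond $l$ and one interior bond $i$ have changed their energy, so

$$
\mu(\sigma^{(k)})=\mu(\sigma)\,e^{-2\beta u_l-2\beta u_i}.
$$

Since $q_l\le e^{-2\beta u_l}$ and $u_i\le W_S$, this gives (12). For $k=0$ and $k=|S|$ only cut bonds can have changed, and the same inequality for $q$ applies. If no bond is cut, start from the origin. At most two bonds have then changed at each step, which accounts for the factor $e^{4\beta W_S}$.

Write $f(\sigma)-f(\sigma^S)$ as a sum of $|S|$ increments. The Cauchy-Schwarz inequality, (12) and (10) give

$$
\sum_\sigma\Pr(\sigma,S)\,[f(\sigma)-f(\sigma^S)]^2\le4\,\Gamma_S\,\mathcal E(f).
$$

By invariance of the joint law, the contribution of $\{|S|\le r\}$ to $\langle\sigma_0f\rangle$ is the average of $\frac12\sigma_0[f(\sigma)-f(\sigma^S)]$ over that event. A second use of Cauchy-Schwarz gives (11). $\blacksquare$

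*Proof of the upper bounds in Theorem 3.* Let $\gamma=\overline{e^{-2\beta w_i}}$. Restricting to $|J_i^\pm|\le T$ shows that $\gamma\ge cT^2$.

First take $r=L$ and $f=(-\mathcal L)^{-1}\sigma_0$, which is well defined because $\langle\sigma_0\rangle=0$. Then $\mathcal E(f)=\langle\sigma_0f\rangle=\int_0^\infty C_J(t)\,dt$, so (11) gives

$$
\int_0^\infty C_J(t)\,dt\le\sum_S\Gamma_S .
$$

Bound the exponential of the maximum by the sum of the exponentials, and average over the couplings:

$$
\tau_{\rm int}\le1+\overline{e^{2\beta w}}\sum_{j\ge2}j^3(1-\gamma)^{j-2}+L^2\,\overline{e^{4\beta w}}\,(1-\gamma)^{L-1}.
$$

For Gaussian or bounded couplings, $\overline{e^{4\beta w}}\le e^{c\beta^2}$, so the last term tends to zero for $L\ge\beta^5$. The sum over $j$ is $O(\gamma^{-4})$. Therefore

$$
\tau_{\rm int}\le c\,\beta^8\,\overline{e^{2\beta w}} .
$$

For a bounded law this is at most $e^{c'\beta}$. Together with $\tau\le e\,\tau_{\rm int}$, this completes (b). For the Gaussian law $\overline{e^{2\beta w}}\le4e^{4\beta^2}$, which is the bound on $\tau_{\rm int}$ in (a).

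To bound $\tau$ in the Gaussian case, take $f=e^{t\mathcal L}\sigma_0$. Then $\langle\sigma_0f\rangle=C_J(t)$ and $\|f\|_\infty\le1$. By the spectral theorem,

$$
\mathcal E(f)\le\sup_{\lambda\ge0}\lambda e^{-2\lambda t}\le1/t .
$$

Choose $r=\lceil\beta^2\ln^2\beta\rceil$, and let $W$ be the largest $w_i$ among the $2r$ bonds nearest the origin. Inequality (11) becomes

$$
C_J(t)\le\Pr(|S|>r)+\big(r^3e^{2\beta W}/t\big)^{1/2}. \tag{13}
$$

If $|S|>r$, the first $\lfloor r/2\rfloor$ bonds on one side of the origin are all uncut. The first term in (13) therefore has average at most $2(1-\gamma)^{\lfloor r/2\rfloor}$, which tends to zero.

The variable $w_i$ is the maximum of four Gaussian variables of variance 2, so $\Pr(w_i>u)\le4e^{-u^2/4}$. For any $\kappa'>\sqrt{32}$,

$$
\Pr\big(2W>\kappa'\sqrt{\ln\beta}\big)\le8r\,\beta^{-\kappa'^2/16}\to0 .
$$

Since $C_J\le1$, it follows from (13) that $C(t)\to0$ at $t=\exp(\kappa\beta\sqrt{\ln\beta})$ for every $\kappa>\kappa'$. $\blacksquare$

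## VI. CONCLUSIONS

We have proved that the three-dimensional model of [3] is fragile: its activation energy $T\ln\tau$ diverges as $T\to0$. The statement concerns almost all the spins and is uniform in the volume. It holds for every regular coupling law, bounded or not.

The link between entropy and time is inequality (2). Relaxation cannot occur until the density of frozen regions has fallen to the order of $\Sigma$. For Gaussian couplings this gives an activation energy of order at least $\sqrt{\ln(1/\Sigma)}$, and in two dimensions that order is exact.

The two-dimensional system also shows that the validity of the Adam-Gibbs relation depends on which time is measured. Since $s(T)$ is of order $T$, the relation gives the correct order for $\ln\tau_{\rm int}$ and the wrong order for $\ln\tau$. The factor $\sqrt{\ln\beta}$ varies very slowly, so our asymptotic results are compatible with a good Arrhenius fit over a limited temperature range.

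The proof of Lemma 2 uses only the finite range of the interactions, the bounded density of the couplings, and the fact that the interaction variables determine the spins up to $e^{o(N)}$ choices. It therefore applies to other short range spin glasses, including the Edwards-Anderson model.

We have no upper bound on the relaxation time in three dimensions. Our results neither establish nor exclude a Vogel-Fulcher divergence at positive temperature. Proposition 1 concerns the total entropy, and leaves open the vanishing of a suitably defined configurational part. The exact constants in Theorem 3 are also unknown. Finally, the method does not cover $\pm J$ couplings, for which Lemma 1 is not available.

## REFERENCES

[1] W. Kauzmann, Chem. Rev. **43**, 219 (1948); J. H. Gibbs and E. A. DiMarzio, J. Chem. Phys. **28**, 373 (1958); G. Adam and J. H. Gibbs, J. Chem. Phys. **43**, 139 (1965).

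[2] T. R. Kirkpatrick, D. Thirumalai and P. G. Wolynes, Phys. Rev. A **40**, 1045 (1989).

[3] D. Alvarez, S. Franz and F. Ritort, *Fragile-glass behavior of a short range p-spin model*, cond-mat/9603200.

[4] A. Lipowski and D. Johnston, cond-mat/9812098; M. R. Swift, H. Bokil, R. D. M. Travasso and A. J. Bray, cond-mat/0003384; A. Lipowski, D. Johnston and D. Espriu, cond-mat/0004466.

[5] C. Brangian, W. Kob and K. Binder, cond-mat/0202232.

[6] D. Aldous and P. Diaconis, J. Stat. Phys. **107**, 945 (2002).

[7] L. Bartholdi, I. Hartarsky and I. Mitrofanov, *Super-Arrhenius relaxation of the triangular plaquette model in any dimension*, arXiv:2606.16259.

[8] P. Chleboun and A. Smith, *Mixing of the square plaquette model on a critical length scale*, arXiv:1807.00634.

[9] A. Montanari and G. Semerjian, *Rigorous inequalities between length and time scales in glassy systems*, cond-mat/0603018.

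[10] M. Randeria, J. P. Sethna and R. G. Palmer, Phys. Rev. Lett. **54**, 1321 (1985).

[11] F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys. **188**, 135 (1997).

[12] C. Cammarota and G. Biroli, Proc. Natl. Acad. Sci. USA **109**, 8850 (2012); for entropy bounds under independent pinning, A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).

[13] D. Russo and J. Zou, *Controlling bias in adaptive data analysis using information theory*, AISTATS (2016).

[14] P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972).

[15] R. L. Jack and J. P. Garrahan, cond-mat/0507370; P. Chleboun, A. Faggionato, F. Martinelli and C. Toninelli, arXiv:1707.03036.

[16] J.-P. Bouchaud and G. Biroli, J. Chem. Phys. **121**, 7347 (2004).

[17] H. Bässler, Phys. Rev. Lett. **58**, 767 (1987).

[18] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981). The form used here states that the variance of a function of independent variables is at most the sum of its expected conditional variances in the single variables.

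[19] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[20] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).
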